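\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\XX}{\mathcal X}
\newcommand{\II}{\mathcal I}
\newcommand{\KK}{\mathcal K}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\dd}{\mathrm d}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\ddb}{\partial_z\partial_{\bar z}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}

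\title{Global Rigidity of Alternating Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Zhang proved that equivariant cyclic surfaces, and in particular $n$-alternating surfaces in $\HH^{p,q}$, are infinitesimally rigid. We show that the rigidity of $n$-alternating surfaces is global exactly when $n\leqslant3$. In that range, a complete equivariant $n$-alternating surface of finite area is determined by its holonomy. This includes the alternating holomorphic curves in $\HH^{4,2}$ and answers a question of Collier and Toulisse. For every $n\geqslant4$, we construct an irreducible representation of a closed surface group that carries infinitely many non-isomorphic $n$-alternating surfaces. Hence the holonomy map of cyclic surfaces, which is an immersion, need not be injective. We also prove global rigidity for $\partial$-alternating surfaces in complex pseudo-hyperbolic spaces.
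\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sigma$ be a connected oriented surface, closed or with finitely many punctures, with $\chi(\Sigma)<0$. We ask whether an equivariant cyclic surface on $\Sigma$ is determined by its holonomy.

Labourie \cite{Lab} introduced cyclic surfaces to prove that a Hitchin representation of rank $2$ preserves a unique minimal surface in the symmetric space. In higher rank, minimal surfaces are no longer unique \cite{SS}. Cyclic surfaces nevertheless remain \emph{infinitesimally} rigid. After work of Labourie \cite{Lab}, Nie \cite{Nie} and Collier--Toulisse \cite{CT}, this was proved in general by Collier--Toulisse--Wentworth \cite[Theorem G]{CTW} for closed surfaces, and by Li--Zhang \cite[Theorem 1.1]{LZ} for admissible variations on arbitrary surfaces. The latter theorem applies in particular to the $n$-alternating surfaces in the pseudo-hyperbolic space $\HH^{p,q}$ \cite[Theorem 1.4]{LZ}.

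For closed $\Sigma$, these results say that the holonomy map is an immersion. The same conclusion has since been obtained for further families in \cite{LZ2,BDL}. Injectivity is known for Hitchin representations of rank $2$ \cite{Lab} and for maximal surfaces in $\HH^{2,q}$ \cite{CTT}, where the holonomies fill whole components of the character variety. When the image has positive codimension, an immersion may well have double points. Collier and Toulisse point out this difficulty and raise the uniqueness question for their holomorphic curves in $\HH^{4,2}$ \cite[Introduction]{CT}.

In this paper, we determine for which $n$ the infinitesimal rigidity of $n$-alternating surfaces is global.

\subsection{Global rigidity}

An $n$-alternating surface is a spacelike immersion $f$ along which $\R^{p,q+1}$ splits as $V_0\oplus\dots\oplus V_n$. Here $V_0=\R f$, $V_1$ is the tangent plane, the summands are alternately negative and positive definite, and differentiation moves each of them only into its neighbours. Our rigidity theorem holds for the larger class of \emph{weakly} $n$-alternating surfaces (Definition \ref{def:alt}), in which the ranks of $V_2,\dots,V_n$ are unrestricted and no non-degeneracy is assumed.

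\begin{theorem}\label{thm:A}
Let $n\in\{2,3\}$ and let $\rho\colon\pi_1(\Sigma)\to\mathrm O_{p,q+1}$ be a representation. Let $f,f'\colon\tS\to\HH^{p,q}$ be $\rho$-equivariant weakly $n$-alternating surfaces whose induced metrics on $\Sigma$ are complete and of finite area. Then there exist $\psi\in\Diff^0(\Sigma)$ and $\kappa\in\SO^0_{p,q+1}$ commuting with $\rho$ such that
\[f'=\pm\,\kappa\cdot f\circ\widetilde\psi.\]
One can take $\kappa=\mathrm{id}$, unless $n=3$, the bundle $V_3$ over $\Sigma$ has a non-zero parallel section, and $\rho$ preserves an isotropic $3$-plane.
\end{theorem}

The hypotheses on the metrics are automatic when $\Sigma$ is closed. The sign is unavoidable, since $f$ and $-f$ have the same splitting and hence define the same cyclic surface. We do not assume that $\rho$ is irreducible, nor that $f'$ is a deformation of $f$.

For $n=2$ and closed $\Sigma$, the theorem is due to Collier--Tholozan--Toulisse \cite{CTT}; see \cite{LTW} for non-compact maximal surfaces. The new case is $n=3$. Alternating holomorphic curves in $\HH^{4,2}$ are $3$-alternating \cite[\S6.1]{LZ}, so we obtain the following answer to the question of Collier and Toulisse.

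\begin{corollary}
Let $\Sigma$ be closed and $\rho\colon\pi_1(\Sigma)\to\mathrm G_2'$. Any two $\rho$-equivariant alternating holomorphic curves in $\HH^{4,2}$ differ by an isotopy and an isometry commuting with $\rho$. If the bundle $V_3$ of one of them has non-zero Euler number, the isometry can be taken to be $\pm\mathrm{id}$.
\end{corollary}

The proof of Theorem \ref{thm:A} uses neither boundary maps nor a continuity argument. From $f$ we build an equivariant $1$-Lipschitz map from the symmetric space to $\tS$. Composed with the Gauss map of $f'$, it has energy density at most $1$, so $\Area(f)\leqslant\Area(f')$. Exchanging $f$ and $f'$ forces equality, and the theorem follows from the equality case.

\begin{remark}
The map comes from the fact that a complete spacelike $p$-manifold in $\HH^{p,q}$ meets every maximal negative subspace in exactly one point \cite{CTT,SST}, applied to a ruled extension of $f$. Related fibrations and distance estimates for other cyclic Higgs bundles appear in \cite{LZ2,BDL}. The estimate in Section \ref{sec:est} follows the maximum principle method of \cite{DL,LZ2}. The opposite roles of the odd and even summands were observed infinitesimally by Nie \cite{Nie}.
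\end{remark}

\subsection{Failure of global rigidity}

The bound $n\leqslant3$ is optimal. Recall from \cite{LZ} that $n$-alternating surfaces live in $\HH^{p,q}$ with $(p,q)=(n,n+k-1)$ for even $n$ and $(p,q)=(n+k,n-1)$ for odd $n$, where $k\geqslant0$.

\begin{theorem}\label{thm:B}
Let $n\geqslant4$ and $k\geqslant0$. There exist a closed surface $\Sigma$ and a representation $\rho\colon\pi_1(\Sigma)\to\SO^0_{p,q+1}$ admitting infinitely many $\rho$-equivariant $n$-alternating surfaces which induce pairwise distinct points of Teichm\"uller space. The representation $\rho$ preserves no non-zero isotropic subspace, and it is irreducible over $\C$ when $k=0$.
\end{theorem}

These surfaces are $\mathfrak c$-cyclic in the sense of \cite{LZ}. So Theorem 1.1 of \cite{LZ} has no global version in its full generality: the holonomy map can have infinite fibres, even over irreducible representations. Our surfaces differ from one another by powers of a Dehn twist that fixes $\rho$. For even $n\geqslant4$, Example \ref{ex:even} also gives, in every genus $\geqslant2$, two $n$-alternating surfaces with the same holonomy and different areas.

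Discreteness has the same threshold. For $n\leqslant3$, the holonomy of a complete $n$-alternating surface is discrete and faithful (Corollary \ref{cor:discrete}). For $n\geqslant4$, it need be neither (Proposition \ref{prop:kernel}).

\subsection{The unitary case}

Li and Zhang \cite{LZ2} studied $\partial$-alternating surfaces in complex pseudo-hyperbolic spaces, which correspond to $4$-cyclic unitary harmonic bundles. They proved that the holonomy map is an immersion on certain stable loci for $\mathrm{PU}_{2,n+1}$. Our method gives a global statement in every signature.

\begin{theorem}\label{thm:C}
Let $\Sigma$ be closed and $\rho\colon\pi_1(\Sigma)\to\mathrm{PU}_{p,q+1}$. The metrics induced by any two $\rho$-equivariant $\partial$-alternating surfaces are isotopic. In particular, $\rho$ determines the marked Riemann surface, and hence the Higgs bundle.
\end{theorem}

\begin{remark}
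We do not treat surfaces of infinite area, and our positive results concern only the orthogonal and unitary families above. The representations in Theorem \ref{thm:B} are not faithful, so they do not decide whether the cyclic locus of every Hitchin component is embedded.
\end{remark}

\subsection*{Organization}
Section \ref{sec:pre} fixes the definitions and records two lemmas on complete surfaces. Section \ref{sec:est} estimates the Higgs field. Section \ref{sec:rig} proves Theorems \ref{thm:A} and \ref{thm:C}, and Section \ref{sec:fail} proves Theorem \ref{thm:B}. The appendix contains the example for even $n$.

\section{Preliminaries}\label{sec:pre}

\subsection{Alternating surfaces and cyclic harmonic bundles}

Let $\langle\cdot,\cdot\rangle$ be the bilinear form of $\R^{p,q+1}$, extended complex bilinearly, and let $\HH^{p,q}=\{\langle x,x\rangle=-1\}$. An equivariant spacelike immersion $f\colon\tS\to\HH^{p,q}$ induces a metric $g$ on $\Sigma$, hence a complex structure. We write $z$ for a local holomorphic coordinate.

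\begin{definition}\label{def:alt}
Let $n\geqslant2$. The immersion $f$ is \textbf{weakly $n$-alternating} if there is a smooth equivariant splitting
\[\tS\times(\R^{p,q+1}\otimes\C)=\bigoplus_{j\in\Z/2n\Z}E_j\]
with the following properties.
\begin{enumerate}
\item[(i)] $E_0=\C f$, $E_1=\C\,\partial_zf$ and $\overline{E_j}=E_{-j}$.
\item[(ii)] The splitting is orthogonal for the Hermitian form $\langle u,\bar v\rangle$, which is definite of sign $(-1)^{j+1}$ on $E_j$.
\item[(iii)] $\partial_z$ maps sections of $E_j$ to sections of $E_j\oplus E_{j+1}$.
\end{enumerate}
For $0\leqslant j\leqslant n$, we denote by $V_j$ the real points of $E_j+E_{-j}$.
\end{definition}

Reversing the signs on the even summands gives a positive definite Hermitian metric $h$, with norm $|\cdot|$. The trivial connection decomposes as
\[\dd=\nabla+\Psi,\qquad\Psi=\phi\,\dd z+\phi^*\dd\bar z.\]
Here $\nabla$ preserves $h$ and the splitting, $\phi$ is the sum of arrows $\phi_j\colon E_{j-1}\to E_j$, and $\phi^*=\bar\phi$ is the $h$-adjoint of $\phi$. The map $\phi$ is skew for $\langle\cdot,\cdot\rangle$. Flatness is equivalent to
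\begin{equation}\label{eq:hit}
\nabla_{\bar z}\phi=0,\qquad[\nabla_z,\nabla_{\bar z}]+[\phi,\phi^*]=0,
\end{equation}
so we have a cyclic harmonic bundle with Higgs field $\phi\,\dd z$.

By \cite[\S6.1]{LZ}, the \textbf{$n$-alternating} surfaces are exactly those for which $E_n\neq0$ and, for $1\leqslant j\leqslant n-1$, the bundle $E_j$ has rank one and $\phi_j\not\equiv0$. The reader may take this as the definition.

Let $a_j=\|\phi_j\|^2$ be the squared operator norm. Then
\begin{equation}\label{eq:sym}
g=2a_1|\dd z|^2,\qquad a_{1-j}=a_j,\qquad\|\phi\|^2=\max_ja_j.
\end{equation}
In particular, $a_0=a_1$ and $a_{n+1}=a_n$.

\subsection{Two lemmas on complete surfaces}

We say that an inequality $\Delta F\geqslant b$ holds at a point in the \emph{barrier sense} if some smooth function touches $F$ from below at that point and satisfies the inequality there. The first lemma is a form of the Cheng--Yau maximum principle.

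\begin{lemma}\label{lem:max}
Let $g$ be a complete metric on $\Sigma$ with curvature bounded below, and let $c>0$. Let $\lambda\geqslant0$ be continuous, with $\Delta_g\log\lambda\geqslant c(\lambda-1)$ in the barrier sense wherever $\lambda>0$. Then $\lambda\leqslant1$.
\end{lemma}

\begin{proof}
By \cite[Chapter I, Theorem 4.2]{SY}, there is a smooth proper function $\varrho\geqslant0$ with $|\dd\varrho|\leqslant C$ and $|\Delta_g\varrho|\leqslant C$. At a positive maximum of $\lambda(R-\varrho)^2$ on $\{\varrho\leqslant R\}$, we have
\[c(\lambda-1)\leqslant-2\Delta_g\log(R-\varrho)\leqslant\frac{2CR+2C^2}{(R-\varrho)^2}.\]
Thus $\lambda(R-\varrho)^2\leqslant R^2+(2CR+2C^2)/c$ on $\{\varrho\leqslant R\}$. Divide by $R^2$ and let $R\to\infty$.
\end{proof}

\begin{lemma}\label{lem:onto}
Let $g,g'$ be complete metrics of finite area on $\Sigma$. Every Lipschitz map $\psi\colon(\Sigma,g')\to(\Sigma,g)$ homotopic to the identity is surjective.
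\end{lemma}

\begin{proof}
If $\Sigma$ is closed, $\psi$ has degree one. Otherwise fix $x\in\Sigma$, and choose disjoint punctured discs $U_i$ about the punctures which miss $x$. The complement of $U=\bigcup U_i$ is compact, so every sufficiently $g$-short essential loop lies in $U$.

Apply the coarea formula to a smooth proper function with bounded $g'$-gradient. Since $g'$ has finite area, we find in each $U_i$ a simple loop $c_i$ around the puncture of arbitrarily small $g'$-length. Then $\psi(c_i)$ is short and freely homotopic to $c_i$, so it lies in $U$. As $\chi(\Sigma)<0$, it must lie in $U_i$ and be homotopic to $c_i$ there.

Let $S$ be the compact subsurface bounded by the $c_i$. The classes $\psi_*[S]$ and $[S]$ in $H_2(\Sigma,U)$ have the same boundary. They are equal because $H_2(\Sigma)=0$. Hence $x\in\psi(S)$.
\end{proof}

\section{Estimates of the Higgs field}\label{sec:est}

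Let $s$ be a local section with $\nabla_{\bar z}s=0$. By \eqref{eq:hit}, where $s\neq0$,
\begin{equation}\label{eq:boch}
\ddb\log|s|^2=\frac{|\phi^*s|^2-|\phi s|^2}{|s|^2}+\frac{|\nabla_zs|^2|s|^2-|h(\nabla_zs,s)|^2}{|s|^4}.
\end{equation}
The last term is non-negative, and vanishes exactly where $\nabla_zs$ is proportional to $s$.

\begin{lemma}\label{lem:toda}
Where $a_j>0$, we have
\[\ddb\log a_j\geqslant2a_j-a_{j-1}-a_{j+1}\]
in the barrier sense. Equality holds if $E_{j-1}$ and $E_j$ have rank one.
\end{lemma}

\begin{proof}
At a given point choose $s\in E_{j-1}$ of norm one with $\phi^*\phi s=a_js$. Extend it to a holomorphic section of $E_{j-1}$ with $\nabla s=0$ at that point. Then $\log|\phi s|^2-\log|s|^2$ touches $\log a_j$ from below. The section $\phi s$ is holomorphic too, so \eqref{eq:boch} gives, at the point,
\[\ddb\log|\phi s|^2\geqslant a_j-a_{j+1},\qquad\ddb\log|s|^2\leqslant a_{j-1}-a_j.\]
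In rank one all these inequalities are equalities.
\end{proof}

In particular, $\ddb\log a_1=a_1-a_2$. So the curvature of $g$ is
\begin{equation}\label{eq:gauss}
K_g=-1+a_2/a_1\geqslant-1.
\end{equation}

\begin{proposition}\label{prop:dom}
If $n\leqslant3$ and $g$ is complete, then $a_j\leqslant a_1$ for all $j$. That is, $\|\phi\|^2=a_1$.
\end{proposition}

\begin{proof}
Note that $\Delta_g=2a_1^{-1}\ddb$. If $n=2$, then $a_3=a_2$, and Lemma \ref{lem:toda} gives $\ddb\log(a_2/a_1)\geqslant2(a_2-a_1)$. Lemma \ref{lem:max} yields $a_2\leqslant a_1$.

If $n=3$, then $a_4=a_3$, and
\[\ddb\log(a_3/a_1)\geqslant(a_3-a_2)-(a_1-a_2)=a_3-a_1.\]
Hence $a_3\leqslant a_1$. It follows that
\[\ddb\log(a_2/a_1)\geqslant3a_2-2a_1-a_3\geqslant3(a_2-a_1),\]
so $a_2\leqslant a_1$. The other arrows are covered by \eqref{eq:sym}.
\end{proof}

\section{Global rigidity}\label{sec:rig}

Until \S\ref{sec:unitary}, $f$ is a $\rho$-equivariant weakly $n$-alternating surface with $n\leqslant3$ and $g$ complete. We put $V_3=0$ if $n=2$.

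\subsection{A map from the symmetric space to the surface}

Let $\XX$ be the symmetric space of negative definite $(q+1)$-planes $P\subset\R^{p,q+1}$. A tangent vector $\dot P$ is an element of $\Hom(P,P^\perp)$, and $\|\dot P\|$ denotes its operator norm. For vectors in $P$ or in $P^\perp$, we write $|u|_P^2=|\langle u,u\rangle|$. Set
\[\Pi=V_0\oplus V_3,\qquad\II=\{(x,P)\in\tS\times\XX\mid\Pi_x\cap P\neq0\}.\]

Given $x$, the points of $\XX$ are the graphs of the strict contractions $\theta\colon(V_0\oplus V_2)_x\to(V_1\oplus V_3)_x$. Such a graph meets $\Pi_x$ if and only if $\theta(V_0)\subset V_3$. This is a linear condition of codimension $2$ on $\theta$. Therefore $\II$ is a closed connected submanifold of $\tS\times\XX$ of the same dimension as $\XX$. For $(x,P)\in\II$, the intersection $\Pi_x\cap P$ is a line. It is spanned by a unique vector of the form
\[u=\sqrt{1+|w|^2}\,f(x)+w,\qquad w\in(V_3)_x,\]
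and $\langle u,u\rangle=-1$.

\begin{lemma}\label{lem:key}
Along any smooth path $(x,P)$ in $\II$,
\begin{equation}\label{eq:key}
|\dot Pu|_P^2-g(\dot x,\dot x)=|\mathrm{pr}_P\dot u|_P^2+\langle\nabla_{\dot x}u,\nabla_{\dot x}u\rangle+\Big(|w|^2-\frac{|\phi w|^2}{a_1}\Big)g(\dot x,\dot x),
\end{equation}
where $\nabla_{\dot x}u$ is the covariant derivative along the path. The three terms on the right are non-negative, and the second vanishes only if $\nabla_{\dot x}u=0$.
\end{lemma}

\begin{proof}
We compute $\langle\dot u,\dot u\rangle$ in two ways. Since $u\in P$, the component of $\dot u$ in $P^\perp$ is $\dot Pu$. Thus
\[\langle\dot u,\dot u\rangle=|\dot Pu|_P^2-|\mathrm{pr}_P\dot u|_P^2.\]
Since $u\in\Pi$, we also have
\[\dot u=\nabla_{\dot x}u+\sqrt{1+|w|^2}\,\dd f(\dot x)+\Psi(\dot x)w,\]
and the three summands lie in $\Pi$, $V_1$ and $V_2$. When $n=3$, the conjugate vectors $\phi w\in E_{-2}$ and $\phi^*w\in E_2$ are $h$-orthogonal. Hence
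\[|\Psi(\dot x)w|^2=2|\phi w|^2|\dd z(\dot x)|^2=\frac{|\phi w|^2}{a_1}\,g(\dot x,\dot x).\]
When $n=2$ this is trivial, as $w=0$. Since $V_2$ is negative, \eqref{eq:key} follows.

The vector $\nabla_{\dot x}u$ lies in the orthogonal complement of $u$ in $\Pi$, which is positive definite. The last term of \eqref{eq:key} is non-negative by Proposition \ref{prop:dom}.
\end{proof}

\begin{proposition}\label{prop:retract}
The projection $\II\to\XX$ is a diffeomorphism. Thus $\II$ is the graph of a smooth equivariant map $\mathsf r\colon\XX\to\tS$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:key}, every tangent vector of $\II$ satisfies $g(\dot x,\dot x)\leqslant\|\dot P\|^2$. So the projection is an immersion, and by dimension a local diffeomorphism. Consider a smooth path in $\XX$ and a lift defined on $[0,T)$. Its $\tS$-component is Lipschitz, so it converges at $T$ because $g$ is complete. As $\II$ is closed, the lift extends. Hence the projection is a covering. Since $\II$ is connected and $\XX$ is simply connected, it is a diffeomorphism. Finally, $\II$ is invariant under $\pi_1(\Sigma)$.
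\end{proof}

\begin{corollary}\label{cor:discrete}
The representation $\rho$ is discrete and faithful.
\end{corollary}

\begin{proof}
The group $\pi_1(\Sigma)$ acts freely and properly on $\tS$. Since $\mathsf r$ is continuous and equivariant, it does so on $\XX$.
\end{proof}

\subsection{Parallel sections of \texorpdfstring{$V_3$}{V3}}

The next lemma accounts for the isometry $\kappa$ in Theorem \ref{thm:A}.

\begin{lemma}\label{lem:exc}
Let $n=3$, and let $v$ be an equivariant $\nabla$-parallel unit section of $V_3$ with $|\phi v|^2=a_1$. Then $\rho$ preserves an isotropic $3$-plane. Moreover, for each $t\in\R$ there is $\kappa\in\SO^0_{p,q+1}$ commuting with $\rho$ such that $\kappa f=\cosh t\,f+\sinh t\,v$.
\end{lemma}

\begin{proof}
The local sections $\xi=\phi f$ of $E_1$ and $\eta=\phi v$ of $E_{-2}$ are holomorphic, and $|\xi|^2=|\eta|^2=a_1$. Since $\|\phi\|^2=a_1$, we have $\phi^*\xi=a_1f$ and $\phi^*\eta=a_1v$. By \eqref{eq:boch},
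\[a_1-a_2=\ddb\log|\eta|^2\geqslant a_1-|\phi\eta|^2/a_1\geqslant a_1-a_2.\]
So $|\phi\eta|^2=a_1a_2$, and $\nabla_z\eta$ is proportional to $\eta$. This forces $\nabla_z\eta=(\partial_z\log a_1)\eta$, and the same equation holds for $\xi$.

Write $\phi\eta=b\bar\xi$, so that $|b|^2=a_2$. We have $\langle\phi\xi,\eta\rangle=-\langle\xi,\phi\eta\rangle=-ba_1$ and $\langle\bar\eta,\eta\rangle=-a_1$. Hence the orthogonal projection of $\phi\xi$ to $\C\bar\eta$ is $b\bar\eta$. Both vectors have squared norm $a_1a_2$, so $\phi\xi=b\bar\eta$. Altogether,
\begin{align*}
\partial_zf&=\xi,&\partial_z\xi&=(\partial_z\log a_1)\xi+b\bar\eta,&\partial_z\bar\xi&=a_1f,\\
\partial_zv&=\eta,&\partial_z\eta&=(\partial_z\log a_1)\eta+b\bar\xi,&\partial_z\bar\eta&=a_1v.
\end{align*}
These equations and their conjugates show that
\[I_\pm=\operatorname{span}(f\pm v,\ \xi\pm\eta,\ \bar\xi\pm\bar\eta)\]
are constant subspaces, defined over $\R$. They are $\rho$-invariant and isotropic, and their sum is non-degenerate. Let $\kappa$ act as $e^{\pm t}$ on $I_\pm$ and as the identity on $(I_+\oplus I_-)^\perp$.
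\end{proof}

\subsection{Proof of the global rigidity}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We mark the objects attached to $f'$ with a prime. Let $P'=V_0'\oplus V_2'\colon\tS\to\XX$ be the Gauss map of $f'$. Its differential is the restriction of $\Psi'$. The map $\widetilde\psi=\mathsf r\circ P'$ commutes with deck transformations, so it descends to a map $\psi\colon\Sigma\to\Sigma$ homotopic to the identity. At the point $(\widetilde\psi(y),P'(y))\in\II$ we have the vectors $u$ and $w$, and $u$ is a real section of $P'$ of $h'$-norm one.

\medskip\noindent\emph{Step 1: comparison of areas.}
Let $Y_1,Y_2$ be a $g'$-orthonormal basis. By Lemma \ref{lem:key} for $f$ and Proposition \ref{prop:dom} for $f'$, the energy density of $\psi$ satisfies
\begin{equation}\label{eq:energy}
e(\psi):=\frac12\sum_{i=1}^2|\dd\psi(Y_i)|_g^2\leqslant\frac12\sum_{i=1}^2|\Psi'(Y_i)u|_{h'}^2=\frac{|\phi'u|_{h'}^2}{a_1'}\leqslant1.
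\end{equation}
In particular, $\psi$ is Lipschitz, and it is surjective by Lemma \ref{lem:onto}. If $J$ denotes its Jacobian, then
\[\Area(g)\leqslant\int_\Sigma|J|\,\dd A_{g'}\leqslant\int_\Sigma e(\psi)\,\dd A_{g'}\leqslant\Area(g').\]
By symmetry, $\Area(g')\leqslant\Area(g)$. Both areas are finite, so $|J|\equiv e(\psi)\equiv1$.

Thus $\psi$ is a local isometry of complete surfaces, hence a covering. Being homotopic to the identity, it is a diffeomorphism, and it is isotopic to the identity because $\chi(\Sigma)<0$. Moreover, both inequalities in \eqref{eq:energy} are equalities. Using \eqref{eq:key} and $\mathrm{pr}_{P'}\dd u=\nabla'u$, we get
\begin{equation}\label{eq:equal}
\nabla'u=0,\qquad\nabla u=0,\qquad|\phi w|^2=a_1|w|^2,\qquad|\phi'u|_{h'}^2=a_1'.
\end{equation}

\medskip\noindent\emph{Step 2: $u=\pm f'$.}
By \eqref{eq:equal}, the component of $u$ in $V_2'$ is parallel. Suppose that it is non-zero. Then $u$ has a nowhere vanishing component in $E'_{-2}$. The map $\phi'$ sends distinct summands to distinct summands, and all its arrows have squared norm at most $a_1'$. So the last equality in \eqref{eq:equal} forces $a'_{-1}=a_1'$, that is, $a_2'=a_1'$. By \eqref{eq:gauss}, the complete metric $g'$ is then flat. This contradicts $\chi(\Sigma)<0$. Hence $u=\pm f'$.

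\medskip\noindent\emph{Step 3: conclusion.}
Through $\widetilde\psi$, we regard $w$ as an equivariant section of $V_3$. It is parallel by \eqref{eq:equal}. If $w=0$, then $f'=\pm f\circ\widetilde\psi$. Otherwise $w=\sinh t\,v$ for a constant $t>0$ and a section $v$ as in Lemma \ref{lem:exc}. That lemma gives
\[f'=\pm(\cosh t\,f+\sinh t\,v)\circ\widetilde\psi=\pm\kappa\cdot f\circ\widetilde\psi.\qedhere\]
\end{proof}

\subsection{The unitary case}\label{sec:unitary}

In this subsection, $\Sigma$ is closed and $\langle\cdot,\cdot\rangle$ is the Hermitian form of $\C^{p,q+1}$. By \cite{LZ2}, a $\rho$-equivariant $\partial$-alternating surface amounts to a complex structure on the oriented surface $\Sigma$ and an equivariant splitting
\[\tS\times\C^{p,q+1}=\bigoplus_{j\in\Z/4\Z}E_j\]
satisfying (ii) and (iii) of Definition \ref{def:alt}, where $E_0,E_1$ are line bundles and $\phi_1$ vanishes nowhere. We normalize its metric as $g=a_1|\dd z|^2$.

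\begin{proof}[Proof of Theorem \ref{thm:C}]
Lemma \ref{lem:toda} does not use the real structure. Since $a_4=a_0$, it gives $\ddb\log(a_3/a_1)\geqslant2(a_3-a_1)$. Hence $a_3\leqslant a_1$.

Let $\XX$ be the space of negative definite complex $(q+1)$-planes, put $\Pi=E_0\oplus E_3$, and define $\II$ as before. The graph of a strict contraction $\theta\colon E_0\oplus E_2\to E_1\oplus E_3$ meets $\Pi$ if and only if $\theta(E_0)\subset E_3$. So $\II$ is again closed and connected, of the same dimension as $\XX$. On $\II$, the spaces $\Pi\cap P$ and $\Pi^\perp\cap P^\perp$ are lines. Locally, span them by $u=u_0+u_3$ and $\nu=\nu_1+\nu_2$, with $u_j,\nu_j\in E_j$ and
\[|u_0|^2=1+|u_3|^2,\qquad|\nu_1|^2=1+|\nu_2|^2.\]
Computing $\langle\dot u,\nu\rangle$ from $u\in P$ and from $u\in\Pi$ gives
\begin{equation}\label{eq:AB}
\langle\dot Pu,\nu\rangle=A\,\dd z(\dot x)+B\,\dd\bar z(\dot x),\qquad A=\langle\phi u_0,\nu\rangle,\quad B=\langle\phi^*u_3,\nu\rangle.
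\end{equation}
We have $|A|=\sqrt{a_1}\,|u_0||\nu_1|$ and $|B|\leqslant\sqrt{a_1}\,|u_3||\nu_2|$. Therefore
\[|A|-|B|\geqslant\sqrt{a_1},\qquad|A|^2-|B|^2\geqslant a_1(1+|u_3|^2+|\nu_2|^2).\]
The first inequality gives $g(\dot x,\dot x)\leqslant\|\dot P\|^2$. As in Proposition \ref{prop:retract}, $\II$ is the graph of an equivariant map $\mathsf r\colon\XX\to\tS$.

For a second surface, with local coordinate $z'$, put $P'=E_0'\oplus E_2'$. Then $\mathsf r\circ P'$ descends to a map $\psi$ homotopic to the identity. By \eqref{eq:AB},
\[A\,\psi^*\dd z+B\,\psi^*\dd\bar z=A'\dd z'+B'\dd\bar z',\qquad A'=\langle\phi'u,\nu\rangle,\quad B'=\langle\phi'^*u,\nu\rangle.\]
Here $|A'|^2\leqslant\max(a_1',a_3')=a_1'$. So the signed Jacobian of $\psi$ satisfies
\[J=\frac{|A'|^2-|B'|^2}{a_1'}\cdot\frac{a_1}{|A|^2-|B|^2}\leqslant1.\]
Since $\psi$ has degree one, $\Area(g)\leqslant\Area(g')$. By symmetry the areas agree, and $J\equiv1$. This forces $B'=0$ and $u_3=\nu_2=0$, hence $B=0$. Thus $\psi$ is holomorphic with Jacobian $1$. It is therefore an isometry, isotopic to the identity. On a fixed Riemann surface, the holonomy determines the Higgs bundle \cite{Sim}.
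\end{proof}

\section{Failure of global rigidity}\label{sec:fail}

Fix $n\geqslant4$. We construct an $n$-alternating surface whose holonomy kills a simple closed curve, and then twist along that curve.

\subsection{Cyclic Higgs bundles built from line bundles}\label{sec:lines}

Let $Y$ be a closed Riemann surface. Take holomorphic line bundles $E_j$, $j\in\Z/2n\Z$, with $E_0=E_n=\mathcal O$, $E_1=\KK_Y^{-1}$ and $E_{-j}=E_j^\vee$. Pair $E_j$ with $E_{-j}$ by $(-1)^{j+1}$ times the duality pairing. Holomorphic maps $\phi_j\colon E_{j-1}\to E_j\otimes\KK_Y$ for $1\leqslant j\leqslant n$, with $\phi_1=1$, extend uniquely to a skew cyclic Higgs field.

Consider Hermitian metrics $h_j$ on $E_j$ with $h_0=h_n=1$ and $h_{-j}=h_j^{-1}$. In local holomorphic frames, \eqref{eq:hit} becomes
\begin{equation}\label{eq:sys}
\ddb\log h_j=a_j-a_{j+1},\qquad1\leqslant j\leqslant n-1.
\end{equation}
Given a solution, the formula $h(u,v)=(-1)^{j+1}\langle u,\bar v\rangle$ on $E_j$ defines a parallel real structure on the flat bundle, of signature $(n,n)$. In a parallel trivialization, the section $1$ of $E_0$ is a weakly $n$-alternating surface in $\HH^{n,n-1}$. It is $n$-alternating if all the arrows are non-zero; compare \cite[\S6.1]{LZ}.

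\begin{lemma}\label{lem:stable}
Suppose that all the arrows are non-zero, and that the set $Z\subset\Z/2n\Z$ of those $j$ for which $\phi_j$ has a zero is invariant under no non-trivial translation. Then the Higgs bundle is stable. In particular, its holonomy is irreducible over $\C$.
\end{lemma}

\begin{proof}
The automorphism acting on $E_j$ by $e^{\pi ij/n}$ rescales the Higgs field. It therefore preserves the maximal destabilizing Higgs subbundle, which is thus a sum of some of the $E_j$. Since all arrows are non-zero, this is the whole bundle. The same argument applies to the socle. Hence the Higgs bundle is polystable, and it suffices to show that it is simple.

Let $s$ be a holomorphic endomorphism commuting with $\phi$. Its component $s_l$ of degree $l$ also commutes with $\phi$. If $s_l\neq0$, the relations $s_l\phi_j=\phi_{j+l}s_l$ show that $s_l$ is non-zero on every $E_j$. Then $\det s_l$ is a non-zero constant, so $s_l$ is an isomorphism and $Z+l=Z$. Thus $l=0$, and the same relations show that $s_0$ is a scalar. The last assertion is part of the non-abelian Hodge correspondence \cite{Sim}.
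\end{proof}

\subsection{A family of alternating surfaces}

Choose a closed hyperbolic surface $X$, a non-separating simple closed geodesic $c$, and two points at distance greater than $2$ from $c$. By the collar lemma, such points exist if a simple closed geodesic disjoint from $c$ is short enough. Let $\pi\colon Y\to X$ be a double cover, branched at these two points, which has non-trivial monodromy along $c$. Let $\iota$ be its involution.

Let $\Gamma$ be the group of all lifts of $\mathrm{id}$ and $\iota$ to $\widetilde Y$, and let $\epsilon\colon\Gamma\to\{\pm1\}$ be the character with kernel $\pi_1(Y)$. The curve $c$ defines an element $\gamma_0\in\Gamma$ with $\epsilon(\gamma_0)=-1$. Denote by $\ell_X$ the length of $c$, and by $\ell_Y$ the translation length of $\gamma_0$ for the hyperbolic metric of $Y$.

A disc of radius $2$ in $\widetilde X$ centred over a point of $c$ lifts holomorphically to $Y$. The Schwarz--Pick lemma then gives
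\begin{equation}\label{eq:length}
\ell_Y\leqslant\coth(1)\,\ell_X<2\ell_X\leqslant(n-2)\ell_X.
\end{equation}

For $t\in\R$, apply \S\ref{sec:lines} to the data
\[E_j=\pi^*\KK_X^{\,n-j}\quad(2\leqslant j\leqslant n),\qquad\phi_2=t\beta,\qquad\phi_j=\dd\pi\quad(3\leqslant j\leqslant n).\]
Here $\beta$ is a non-zero $\iota$-anti-invariant holomorphic section of $\KK_Y^2\otimes\pi^*\KK_X^{\,n-2}$. To obtain one, multiply an anti-invariant holomorphic $1$-form on $Y$ by the pull-back of an $(n-1)$-differential on $X$.

Let $\iota$ act naturally on $E_0$ and $E_{\pm1}$, and by minus its natural action on the other summands. This action preserves the pairing and the Higgs field. At a fixed point of $\iota$, it is $+1$ on $E_0$ and $-1$ on all other summands.

For $t=0$, the Higgs bundle is the direct sum of the uniformizing chain $\KK_Y\to\mathcal O\to\KK_Y^{-1}$ and the pull-back of the uniformizing chain $\KK_X^{\,n-2}\to\dots\to\KK_X^{\,2-n}$. The hyperbolic metrics of $Y$ and $X$ give an $\iota$-invariant solution $h^0$ of \eqref{eq:sys}. Its holonomy is
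\[\rho_0=\tau_3\circ j_Y\ \oplus\ \epsilon\cdot(\tau_{2n-3}\circ j_X),\]
where $j_Y,j_X\colon\Gamma\to\mathrm{PSL}_2\R$ are the actions on $\widetilde Y$ and $\widetilde X$, and $\tau_d$ is the irreducible representation of dimension $d$.

\begin{lemma}
For small $|t|$, the system \eqref{eq:sys} has an $\iota$-invariant solution which depends continuously on $t$ in $C^2$ and equals $h^0$ at $t=0$.
\end{lemma}

\begin{proof}
Write $h_j=h_j^0e^{m_j}$, with $m_0=m_n=0$. The linearization of \eqref{eq:sys} in $m$ at $t=0$, $m=0$ is a self-adjoint elliptic operator. Up to sign, its quadratic form is
\[\int_Y\Big(\sum_{j=1}^{n-1}|\partial_zm_j|^2+\sum_{j=1}^na_j(m_j-m_{j-1})^2\Big)\frac i2\,\dd z\wedge\dd\bar z.\]
At $t=0$, only $a_2$ vanishes identically. So an element of the kernel consists of constants with $m_1=m_0=0$ and $m_2=\dots=m_n=0$. The operator is therefore invertible, and the implicit function theorem in H\"older spaces applies. Local uniqueness gives the $\iota$-invariance.
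\end{proof}

We obtain continuous families of representations $\rho_t\colon\Gamma\to\mathrm O_{n,n}$ and of $\rho_t$-equivariant maps $f_t\colon\widetilde Y\to\HH^{n,n-1}$. By continuity, $\rho_t(\pi_1(Y))\subset\SO^0_{n,n}$. The map $f_0$ is an isometry onto a totally geodesic hyperbolic plane.

For $t\neq0$, the surface $f_t$ is $n$-alternating, and $\phi_0,\phi_1$ are the only arrows without zeros. Lemma \ref{lem:stable} thus applies on every finite cover of $Y$. Hence $\rho_t$ is irreducible on every finite index subgroup of $\pi_1(Y)$.

\begin{proposition}\label{prop:kernel}
There is $t>0$ such that $\rho_t|_{\pi_1(Y)}$ is not faithful. There is also $t>0$ such that $\rho_t(\pi_1(Y))$ is not discrete.
\end{proposition}

\begin{proof}
Let $x_0\in\widetilde Y$ lie over a fixed point of $\iota$, and set
\[v_t=f_t(x_0),\qquad B_t(\gamma)=-\langle v_t,\rho_t(\gamma)v_t\rangle\quad(\gamma\in\Gamma).\]
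Then $B_0(\gamma)=\cosh d(x_0,\gamma x_0)\geqslant1$.

By \eqref{eq:length}, the matrix $\rho_0(\gamma_0)$ has a unique eigenvalue of largest modulus. It is $-e^{(n-2)\ell_X}$, and it is simple. So we can fix a small $t_0>0$ such that the spectral radius of $\rho_{t_0}(\gamma_0)$ is not one of its eigenvalues.

We claim that $B_{t_0}(\gamma)<0$ for some $\gamma$. Suppose not, and let $\mathcal C$ be the closed convex cone generated by the orbit of $v_{t_0}$. Then $\langle\cdot,\cdot\rangle\leqslant0$ on $\mathcal C\times\mathcal C$. By irreducibility, $\mathcal C$ spans $\R^{n,n}$. It contains no line, since such a line would be orthogonal to $\mathcal C$. A linear map preserving a cone with these two properties has its spectral radius as an eigenvalue \cite{Bir}. This contradicts the choice of $t_0$, and proves the claim.

For this $\gamma$, the function $t\mapsto B_t(\gamma)$ takes every value of $[0,1)$ on $(0,t_0)$. In particular, $\gamma x_0\neq x_0$. Let $\sigma\in\Gamma$ be the half-turn about $x_0$, and let $\sigma'=\gamma\sigma\gamma^{-1}$. Then $\sigma\sigma'$ is a hyperbolic element of $\pi_1(Y)$. Moreover, $-\rho_t(\sigma)$ and $-\rho_t(\sigma')$ are the reflections in the vectors $v_t$ and $\rho_t(\gamma)v_t$.

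If $B_t(\gamma)=\cos\vartheta$ with $0<\vartheta\leqslant\pi/2$, these two vectors span a negative definite plane. Then $\rho_t(\sigma\sigma')$ rotates this plane by the angle $2\vartheta$ and fixes its orthogonal complement. For $\vartheta=\pi/2$, we get $\rho_t((\sigma\sigma')^2)=\mathrm{id}$. For $\vartheta/\pi$ irrational, the image is not discrete.
\end{proof}

\subsection{Proof of the non-uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Assume first that $k=0$. By Proposition \ref{prop:kernel}, there are $t>0$ and a non-trivial $\delta\in\pi_1(Y)$ with $\rho_t(\delta)=\mathrm{id}$. Scott's theorem \cite{Sco} states that every finitely generated subgroup of a surface group is carried by an embedded incompressible subsurface of some finite cover. Applied to $\langle\delta\rangle$, it gives a finite cover $\Sigma\to Y$ in which $\delta$ is represented by an essential simple closed curve. Put $\rho=\rho_t|_{\pi_1(\Sigma)}$ and $f=f_t$. We saw that $\rho$ is irreducible.

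Let $T$ be the Dehn twist about this curve. Choose a base point outside its support, and let $\widetilde T$ be the lift of $T$ fixing a lift of the base point. The automorphism $T_*$ changes each element of $\pi_1(\Sigma)$ by inserting conjugates of $\delta^{\pm1}$. Therefore $\rho\circ T_*=\rho$, and all the surfaces
\[f\circ\widetilde T^{\,l},\qquad l\in\Z,\]
are $\rho$-equivariant and $n$-alternating. Their complex structures form a $\langle T\rangle$-orbit in Teichm\"uller space. The twist has infinite order and point stabilizers are finite, so these points are pairwise distinct.

For $k>0$, add a trivial definite summand $\R^k$ to $V_n$. Every invariant subspace of $\R^{n,n}\oplus\R^k$ either contains $\R^{n,n}$ or lies in $\R^k$. So no non-zero invariant subspace is isotropic.
\end{proof}

\appendix
\section{An example with different areas}

\begin{example}\label{ex:even}
Let $n\geqslant4$ be even, and let $Y$ be any closed Riemann surface of genus at least $2$. In \S\ref{sec:lines}, take
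\[E_j=\KK_Y^{-j}\quad(0\leqslant j\leqslant n-2),\qquad E_{n-1}=\KK_Y.\]
Let $\phi_{n-1}$ be a non-zero holomorphic $n$-differential, and let $\phi_j=1$ for the other $j\in\{1,\dots,n\}$. Then $Z=\{n-1,n+2\}$, so the Higgs bundle is stable by Lemma \ref{lem:stable}. Its harmonic metric of determinant one is unique. It therefore respects the grading and the pairing, and solves \eqref{eq:sys}.

Since $n$ is even, $E_n$ is a negative line, and $\phi_{n+1}$ has no zeros. So the shifted splitting $E_j'=E_{j+n}$ also satisfies Definition \ref{def:alt}. The unit sections of $E_0$ and $E_n$ are thus two $n$-alternating surfaces $f,f'$ in $\HH^{n,n-1}$ with the same irreducible holonomy. Their metrics are $2a_1|\dd z|^2$ and $2a_n|\dd z|^2$. Summing and integrating \eqref{eq:sys} gives
\[\Area(f)-\Area(f')=-2\pi\sum_{j=1}^{n-1}\deg E_j=2\pi|\chi(Y)|\left(\binom{n-1}{2}-1\right)>0.\]
\end{example}

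\end{document}
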